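\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\key}{\operatorname{key}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\prev}{\operatorname{prev}}
\newcommand{\Step}{\textsc{Step}}
\newcommand{\FindMin}{\textsc{FindMin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{Event-Driven Simulation Faster than Sorting,\\ and Fast Marching in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
In a \emph{local event system}, every vertex of a bounded-degree graph holds a state and an alarm time, and the vertex with the earliest alarm repeatedly fires and rewrites its neighborhood. The fast marching method for the Eikonal equation is such a system. For $n$ vertices and $m$ events, the best known worst-case bound in the comparison model is $O(n+m\log n)$, by a priority queue. We give a deterministic $O(n+m\log n/\log\log n)$-time algorithm for all bounded-degree graphs, and a Las Vegas $O(n+m)$-time algorithm for grids of fixed dimension. Neither assumes that the firing rule is monotone. The second is deterministic when each vertex fires $O(1)$ times. In particular, the output of the fast marching method can be computed exactly in $O(n)$ time for every speed function. Earlier linear-time methods are approximate, or have bounds that depend on the speed function.
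\end{abstract}

\section{Introduction}

\emph{Event-driven simulation} evolves a system by always processing its earliest scheduled event. Often the events sit at the vertices of a sparse graph, and each one changes only the states and scheduled times nearby. Dijkstra's algorithm on a bounded-degree graph has this form. So do the fast marching method~\cite{Tsi95,Set96}, a standard tool for computing arrival times of fronts, and the cell method for colliding hard spheres~\cite{AW59,Rap80}. Processing an event takes constant time. Finding the next one takes $O(\log n)$ time with a priority queue, and this dominates the cost.

\subsection{Our Results}

A priority queue lists the events chronologically. That needs $\Omega(n\log n)$ comparisons even when $n$ isolated vertices fire once each. However, the final state and the history of each single vertex do not reveal the global order, so this sorting barrier need not apply to them. It has been broken for bottleneck paths~\cite{DLWX18} and shortest paths~\cite{DMM25}, by algorithms that depend on the monotonicity of those problems. To our knowledge, no comparison-based bound of $o(\log n)$ per event was known for general firing rules. For fast marching, it was open whether the logarithm can be removed without changing the output or restricting the input.

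We answer both questions. Below, $n$ is the number of vertices and $m$ the number of events. Section~\ref{sec:model} defines the model.

\begin{theorem}\label{thm:sparse}
A local event system on any graph of bounded degree can be simulated deterministically in $O(n+m\log n/\log\log n)$ time in the comparison model.
\end{theorem}

\begin{theorem}\label{thm:grid}
A local event system on a grid of fixed dimension can be simulated by a Las Vegas algorithm in $O(n+m)$ expected time in the comparison model. If each vertex fires $O(1)$ times, then $O(n)$ deterministic time suffices, both on such grids and on planar graphs of bounded degree.
\end{theorem}

\begin{corollary}\label{cor:fmm}
On a grid of fixed dimension with $n$ points, the upwind discretization of the Eikonal equation can be solved exactly in $O(n)$ deterministic time. The constant depends only on the dimension.
\end{corollary}

Our starting point is the bottleneck path algorithm of Duan, Lyu, Wu and Xie~\cite{DLWX18}. Section~\ref{sec:intu} explains what we take from it and what has to change.

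\subsection{Related Works}

Tsitsiklis~\cite{Tsi95} and Sethian~\cite{Set96} solved the discretized Eikonal equation in $O(n\log n)$ time. Tsitsiklis also gave a bucket-based algorithm for a different stencil, whose cost depends on the ratio of the extreme speeds. Yatziv, Bartesaghi and Sapiro~\cite{YBS06} reach $O(n)$ time with an approximate queue, which introduces an error analyzed by Rasch and Satzger~\cite{RS09}. Fast sweeping~\cite{Zha05} takes $O(n)$ time per sweep, but the number of sweeps depends on the speed function. Chacon and Vladimirsky~\cite{CV12} keep a heap of cells instead of points, and obtain good practical running times.

For general simulations, calendar queues~\cite{B88,Pau07} take constant time per event if the event times are well distributed. For keys that fit in a machine word, there are deterministic priority queues with $O(\log\log n)$ time per operation~\cite{Tho07}. Theorem~\ref{thm:grid} improves on these for grids and needs neither assumption.

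For directed shortest paths, Duan et al.~\cite{DMM25} broke the sorting barrier. Duan, Mao, Shu and Yin~\cite{DMSY26} improved the bound using the groups of~\cite{DLWX18}, and Grishin and Zabokritskiy~\cite{GZ26} reached $O(n\sqrt{\log n}(\log\log n)^{1/4})$ on sparse graphs. We borrow two devices from~\cite{DMM25,DMSY26}: short local searches that filter what enters the queue, and batches of small keys that are abandoned when they grow too large.

The closest predecessor of Theorem~\ref{thm:grid} is the linear-time planar shortest path algorithm of Henzinger, Klein, Rao and Subramanian~\cite{HKRS97}. The idea of granting a selected region several steps, and charging wasted steps to region boundaries, is theirs. Their algorithm repairs a premature step by lowering labels later. That approach may well extend to the monotone first-order Eikonal scheme, though we have not seen this done, but it fails for general firing rules. We withdraw premature steps instead, as in Jefferson's optimistic simulation~\cite{Jef85}, using path copying~\cite{DSST89}. We also use randomly shifted grids, as in~\cite{Aro98}.

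\section{Preliminaries}

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices and maximum degree at most a constant $\Delta\ge2$. We write $N[v]$ for $v$ together with its neighbors, and measure distance in edges. We call $G$ a \emph{grid} if $V$ is a box of points of $\mathbb Z^d$ and adjacent vertices differ by at most $c$ in each coordinate, for constants $d$ and $c$.

\subsection{Local Event Systems}\label{sec:model}

\begin{definition}
In a \emph{local event system}, each vertex $v$ has a state of constant size. The state includes an \emph{alarm} $a(v)$, which is $\infty$ or an element of a totally ordered set. A finite alarm names its vertex, so finite alarms of different vertices differ.

A vertex $v$ may \emph{fire} if $\tau=a(v)$ is finite and is the smallest alarm in $N[v]$. A deterministic constant-time rule then reads the states of $N[v]$ and replaces them, so that afterwards every alarm in $N[v]$ exceeds $\tau$. This is an \emph{event} at $v$ with \emph{time} $\tau$, and it \emph{touches} the vertices of $N[v]$.
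\end{definition}

The \emph{run} from a given state fires the vertex with the smallest alarm until all alarms are $\infty$. Its event times increase strictly.

\begin{definition}
The \emph{simulation problem} is: given an initial state whose run has a finite but unknown number $m$ of events, output the final state of the run.
\end{definition}

We only copy states, compare alarms and apply the rule, each at unit cost. All other work is on a RAM with words of $O(\log(n+m))$ bits. The following conventions make the definition easy to meet.
\begin{itemize}
\item If real event times can be tied, use triples (time, generation, vertex) in lexicographic order. An event of generation $g$ that schedules an alarm for its own real time gives it generation $g+1$. All other alarms get generation $0$.
\item To stop at a given time, treat all later alarms as $\infty$. To record the history of a vertex, keep in its state a pointer to an immutable list of its events.
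\item We also apply the rule to states that do not occur in the run, so it must meet the definition on every input. On an invalid input it may simply set all alarms in $N[v]$ to $\infty$.
\end{itemize}

\subsection{The Fast Marching Method}\label{sec:fmm}

We are given a grid, a nonempty set $\Gamma$ of points with prescribed values, and a number $s(v)>0$ at every other point, namely the grid spacing divided by the speed. The upwind discretization asks for a function $u$ that takes the prescribed values on $\Gamma$ and satisfies
\begin{equation}\label{eq:eik}
\sum_{j=1}^d \max\{u(v)-u(v-e_j),\;u(v)-u(v+e_j),\;0\}^2=s(v)^2 \qquad (v\notin\Gamma).
\end{equation}
Points outside the grid count as having value $\infty$.

The fast marching method keeps a tentative value at each point, initially the prescribed one on $\Gamma$ and $\infty$ elsewhere. It repeatedly \emph{accepts} an unaccepted point $v$ of smallest value. It then recomputes the value of each unaccepted point $v\pm e_j\notin\Gamma$ from~\eqref{eq:eik}, counting unaccepted points as $\infty$. However ties are broken, the result solves~\eqref{eq:eik}~\cite{Tsi95,Set96}.

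A recomputed value is never below the value $\tau$ just accepted. Indeed, the left side of~\eqref{eq:eik} is nondecreasing in the unknown, and strictly increasing where it is positive. At $\tau$ it was at most the right side, and accepting a neighbor of value $\tau$ does not change it there. So the method is a local event system on a grid with $c=2$. The alarm of an unaccepted point is its tentative value, and every point fires once.

\subsection{Selectable Heaps}

\begin{theorem}[Sandlund and Zhang~\cite{SZ22}]\label{thm:heap}
A Fibonacci heap supports insertion and reading the minimum in $O(1)$ amortized time. It supports extracting the $j$ smallest of its $p$ entries, in no particular order, in $O(j(1+\log(p/j)))$ amortized time.
\end{theorem}

\section{Intuitions for Event-Driven Simulation}\label{sec:intu}

The algorithm of~\cite{DLWX18} distributes keys among $k=2^{\Theta(\sqrt{\log n})}$ intervals and recurses, giving $O(\sqrt{\log n})$ levels. Locating one key costs $O(\log k)$. Doing so for every vertex on every level would add up to $\log n$ again. The algorithm therefore gathers vertices into small connected groups and locates one key per group. Each further $O(\log k)$-time operation is charged to an edge that is absent from all deeper calls. Thus a key pays either once per level on behalf of a whole group, or once in total on its own.

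We keep this accounting but need different groups. In path problems a tentative value is a valid bound, so a large piece found by a tentative search stands for real work. In an event system, a long tentative chain of events can be cancelled by a single earlier event.

Our remedy uses distance. Suppose a set $Q$ of alarms is far from all other early alarms and produces $r$ events when simulated alone. Either these events take place, or a chain of events arrives from far away and interferes. Such a chain has $r$ events near $Q$ itself. So $Q$ stands for $r$ real events in both cases, and we make it a group. Sets that produce fewer events stay out of the queue altogether. Checking isolation means inspecting balls of radius $O(r)$, which limits $r$ to $\Theta(\log\log n)$.

On a grid the groups can be fixed in advance as nested boxes, each represented in its parent by its earliest alarm. A selected box takes two steps instead of one, so the number of steps roughly halves at each height. The second step is a guess, and is withdrawn if an earlier event reaches into the box from outside. This loses $O(2^i)$ time at height $i$. We charge the loss to the intruding event, which uses an edge absent from the box. For boxes of side $4^i$, such edges form an $O(4^{-i})$ fraction of all edges, so the losses sum to a constant per event.

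\section{Our Algorithm for Sparse Graphs}\label{sec:sparse}

Fix an integer $r\ge2$. Two vertices are \emph{close} if their distance is at most $4r$, and two sets are close if they contain a close pair. At most $D=\Delta^{4r+1}$ vertices are close to any given one. The following notions refer to the current state.

A \emph{$\tau$-cluster} is a connected component, under closeness, of the set of vertices with alarm less than $\tau$. We allow $\tau=\infty$. A \emph{cluster} is a $\tau$-cluster for some $\tau$. Since these components only grow with $\tau$, two clusters are either nested or not close. For a cluster $Q$, let $\out(Q)$ be the smallest alarm of a vertex outside $Q$ and close to $Q$, or $\infty$ if there is none. It exceeds every alarm in $Q$.

The \emph{local run} of $Q$ repeatedly fires the vertex with the smallest alarm among those within distance $r$ of $Q$. It stops after $r$ events, or when that alarm is at least $\out(Q)$. Its $j$-th event lies within distance $j-1$ of $Q$, so it touches only vertices within distance $r$. To \emph{settle} a $\tau$-cluster is to perform its local events of time less than $\tau$.

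A cluster $Q$ is \emph{heavy} if its local run has $r$ events. In that case $\key(Q)$ is the maximum of the time of the $r$-th event and the alarms in $Q$. Note that $\key(Q)<\out(Q)$. A \emph{group} is an inclusion-minimal heavy cluster. Distinct groups are not close.

The algorithm is shown in Figure~\ref{fig:sparse}. We call an iteration of its outer loop a \emph{round}, and $\theta$ the \emph{clock} of the round. Each vertex stores a pointer to the queue entry of its group, if it has one.

\begin{figure}[htbp]
\begin{algorithmic}[1]
\State Insert every group into a priority queue, with its key. \label{ln:init}
\While{\FindMin{} returns a group $Q_0$}
  \State $\theta\gets\key(Q_0)$. Remove $Q_0$ from the queue and set $W\gets\{Q_0\}$.
  \While{$W\ne\varnothing$}
    \State Take a set $Q$ out of $W$ and settle every $\theta$-cluster contained in $Q$. \label{ln:settle}
    \State Move to $W$ every group in the queue that is close to a vertex just touched.
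  \EndWhile
  \State Insert every group of the new state that is close to a vertex touched in this round. \label{ln:insert}
\EndWhile
\State Settle every $\infty$-cluster. \label{ln:last}
\end{algorithmic}
\caption{Algorithm for Sparse Graphs}\label{fig:sparse}
\end{figure}

The next three lemmas are proved in Section~\ref{sec:groups}.

\begin{lemma}\label{lem:find}
A group has at most $D^2$ vertices. Whether a set is a group, and its key, depend only on the states of the vertices close to it. The group containing a given vertex, if any, can be found together with its key in $D^{O(1)}$ time.
\end{lemma}

\begin{lemma}\label{lem:settle}
Suppose no group has key less than $\tau$.
\begin{enumerate}
\item[(a)] Every $\tau$-cluster has fewer than $r$ local events before $\tau$. Together these are exactly the events of the run before $\tau$.
\item[(b)] Settle any of the $\tau$-clusters. The others, and their local events before $\tau$, are unchanged, and still no group has key less than $\tau$. The run from the new state consists of the events not yet performed, and has the same final state.
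\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:own}
For every group $Q$, the run from the current state has at least $r-1$ events that have time less than $\key(Q)$ and lie within distance $2r$ of $Q$.
\end{lemma}

These lemmas give correctness. The local run of $Q_0$ has $r\ge2$ events up to time $\theta$, so some vertex of $Q_0$ has an alarm before $\theta$, and the round touches it. Hence every round performs an event, and every removed group is close to a touched vertex. By Lemma~\ref{lem:find}, the queue then holds exactly the groups of the current state at each call of \FindMin. By Lemma~\ref{lem:settle}, every performed event belongs to the original run, the clocks are nondecreasing, and Line~\ref{ln:last} reaches the final state.

The queue is built in Section~\ref{sec:queue}. It has the following guarantee.

\begin{lemma}\label{lem:queue}
Let $t=\lceil\sqrt{\log n}\,\rceil$. Consider $I$ insertions, removals of given entries, and calls of \FindMin, on an initially empty queue that never holds more than $n$ entries. Suppose that the last operation is a \FindMin{} on an empty queue, and that all earlier calls return keys, in nondecreasing order. These operations can be served in time
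\[
O\Bigl(tI+t\sum_S|S|\Bigr),
\]
where $S$ ranges over certain nonempty sets of entries, called \emph{batches}. Each batch \emph{starts} at a call of \FindMin{} at which all its entries are in the queue. The batches form at most $t$ lists. If $S'$ comes after $S$ in a list, then all entries of $S$ are removed before $S'$ starts, and the call that starts $S'$ returns a key at least as large as every key in $S$.
\end{lemma}

\subsection{Running Time}

\begin{lemma}\label{lem:batches}
In the algorithm of Figure~\ref{fig:sparse}, the batches of any one list have total size at most $2m/(r-1)$.
\end{lemma}
\begin{proof}
Let $Q$ be a group in a batch $S$. Apply Lemma~\ref{lem:own} to the state at the start of $S$, and say that $Q$ \emph{owns} the resulting events in $S$. These are events of the original run that have not been performed yet. The groups of $S$ are pairwise not close, so they own disjoint sets. It suffices to show that no event is owned in three batches of one list.

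Suppose an event $e$ is owned by $Q_1$ in $S_1$ and by $Q_2$ in a later batch $S_2$. Consider the round that removes this entry of $Q_2$, and let $\theta$ be its clock. By Lemma~\ref{lem:queue} and the monotonicity of the clocks, $\theta\ge\key(Q_1)$. So $e$ has time less than $\theta$.

Assume $e$ has not been performed when this round begins. By Lemma~\ref{lem:settle}(a), it is a local event of some $\theta$-cluster $P$, and so lies within distance $r$ of $P$. It also lies within distance $2r$ of $Q_2$. Thus $P$ is close to $Q_2$. All alarms in $P$ are less than $\theta\le\key(Q_2)<\out(Q_2)$, and $P$ is connected under closeness, so $P\subseteq Q_2$. Line~\ref{ln:settle} therefore performs $e$.

In either case $e$ has been performed by the end of this round. Every batch after $S_2$ in the list starts later, so $e$ is not owned in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
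Every vertex with a finite alarm is eventually touched, so there are at most $(\Delta+1)m$ of them at any time. After an $O(n)$-time scan, Lines~\ref{ln:init} and~\ref{ln:last} examine only these vertices. Line~\ref{ln:insert} examines $O(D)$ vertices per event. Hence there are $I=O(Dm)$ queue operations. By Lemma~\ref{lem:find}, the work outside the queue takes $O(n+D^\gamma m)$ time for some constant $\gamma\ge1$.

By Lemmas~\ref{lem:queue} and~\ref{lem:batches}, the queue takes $O(tDm+t^2m/r)$ time. Choose $r=\max\{2,\lfloor\varepsilon\log\log n\rfloor\}$, with $\varepsilon>0$ so small that $D^\gamma=O(\log^{1/4}n)$. The total is
\[
O\bigl(n+m\log^{3/4}n+m\log n/\log\log n\bigr).\qedhere
\]
\end{proof}

\subsection{Clusters and Groups}\label{sec:groups}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $P$ be a cluster that is not heavy. Its local run stops with no alarm below $\out(P)$ left in $P$. So fewer than $r$ events touch every vertex of $P$, and $|P|\le(\Delta+1)r<D$.

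Let $Q$ be a group and $w$ its vertex with the latest alarm. The components of $Q\setminus\{w\}$ under closeness are $a(w)$-clusters, and by minimality none is heavy. Each is close to $w$, so there are at most $D$ of them. Hence $|Q|\le D^2$.

Being a cluster, the local run, and the key are all defined by the states of close vertices. The same holds for every subset, and hence for minimality.

To find the group of $v$, start from $\{v\}$ and repeatedly add the close outside vertex with the smallest finite alarm, up to size $D^2$. Every cluster $Q\ni v$ of at most this size appears along the way. Indeed, while the current set is a proper subset of $Q$, some other vertex of $Q$ is close to it, and that vertex has an alarm below $\out(Q)$. Test each set for being a heavy cluster, simulating on a scratch copy. Only the first heavy one can be a group. To test its minimality, repeat the procedure from each of its vertices.
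\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:settle}]
Every heavy cluster $Q$ contains a group $Q'$ with $\key(Q')\le\key(Q)$. For if $Q'\neq Q$, then some vertex of $Q\setminus Q'$ is close to $Q'$, and so $\key(Q')<\out(Q')\le\key(Q)$. Hence no heavy cluster has key less than $\tau$.

(a) A $\tau$-cluster $Q$ with $r$ local events before $\tau$ would be heavy with key less than $\tau$. So $Q$ has fewer. Since $\tau\le\out(Q)$, after these events no alarm below $\tau$ is left within distance $r$ of $Q$. The $r$-neighborhoods of distinct $\tau$-clusters are disjoint, and they contain all alarms below $\tau$. Before $\tau$, the run therefore consists of the local runs, merged by time.

(b) Settling $Q$ changes only its $r$-neighborhood and leaves no alarm below $\tau$ there. So the other $\tau$-clusters and their local events before $\tau$ are unchanged. The new run performs those events, reaches the state that the old run has just before $\tau$, and continues identically.

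Finally, suppose the new state has a heavy cluster $Q'$ with key less than $\tau$. It lies in an unsettled $\tau$-cluster. The alarms below $\tau$ close to $Q'$, and the states within distance $r$ of $Q'$, are the same in both states. So $Q'$ was already a heavy cluster with that key, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:own}]
Let $\theta=\key(Q)$, and consider only events of the run with time at most $\theta$. Event times are distinct, so it suffices to find $r$ such events within distance $2r$ of $Q$. Suppose there are fewer.

Link each event to the last earlier event that touched its vertex, if there is one. Following the links back from an event gives a chain in which consecutive events are at distance at most $1$. The chain begins at a vertex whose current alarm is at most $\theta<\out(Q)$. That vertex is in $Q$ or at distance more than $4r$ from $Q$.

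A chain of the first kind that reaches distance $r-1$ has events at all the distances $0,\dots,r-1$. A chain of the second kind that reaches distance $r+1$ has events at all the distances $r+1,\dots,2r$. Either gives $r$ events within distance $2r$. Hence no event occurs at distance $r-1$, $r$ or $r+1$ from $Q$.

So the vertices within distance $r$ of $Q$ are touched only by events within distance $r-2$, and those events read only such vertices. By induction on time, those events are exactly the events of the local run of $Q$ up to time $\theta$. The local run has $r$ such events, a contradiction.
\end{proof}

\subsection{The Queue}\label{sec:queue}

We break ties between entries by insertion order. A removal only marks its entry as \emph{dead}. The other entries are \emph{live}.

Let $k=2^t$, and let $L\le t$ be the least positive integer with $k^L\ge n$. We keep heaps $H_0,\dots,H_L$ as in Theorem~\ref{thm:heap}, and thresholds $\lambda_0\le\dots\le\lambda_L=\infty$. An entry belongs to the heap $H_j$ with the least $j$ such that the entry is at most $\lambda_j$. Initially $\lambda_j=-\infty$ for all $j<L$.

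\paragraph{Insertion.} Put the entry into its heap. Then, for $j=0,\dots,L-1$ in turn, if $|H_j|>k^{j+1}$, \emph{flush} level $j$: move all entries of $H_0,\dots,H_j$ into $H_{j+1}$ and set $\lambda_0,\dots,\lambda_j$ to $-\infty$. Finally, if $|H_L|>k^{L+1}$, rebuild $H_L$ from its live entries. Between operations we thus have $|H_j|\le k^{j+1}$ for all $j$.

\paragraph{Finding the minimum.} Repeat the following until an answer is found or all heaps are empty. If $H_0$ is nonempty, return its minimum if that entry is live, and discard it otherwise. If $H_0$ is empty, let $H_{j+1}$ be the first nonempty heap and \emph{pull} into level $j$:
\begin{enumerate}
\item Extract the $k^j$ smallest entries of $H_{j+1}$, or all of them if there are fewer.
\item Set $\lambda_j$ to the largest extracted entry, and set $\lambda_0,\dots,\lambda_{j-1}$ to $-\infty$.
\item Insert the live extracted entries into $H_j$ and discard the dead ones.
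\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:queue}]
Both procedures keep every entry in the heap prescribed by the thresholds, so \FindMin{} is correct. Every extraction takes at least a $1/k^2$ fraction of its heap. By Theorem~\ref{thm:heap} it costs $O(t)$ per extracted entry, which also covers the scan of the levels. A rebuild of $H_L$ drops at least half of its entries and is charged to them. A dead entry is discarded only once. So everything costs $O(tI)$, except for the flushes and the live entries moved by pulls.

A pull into level $j$ begins a \emph{phase} of level $j$. The phase lasts until the next pull into a level $j'\ge j$, the next flush of a level $j'\ge j$, or the end of all operations. It is \emph{abandoned} if it ends with a flush, and \emph{completed} otherwise. Outside the phases of level $j$, the heaps $H_0,\dots,H_j$ are empty. During such a phase, new entries reach them only by insertion.

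Consider a flush of level $j$. When the current phase of level $j$ began, $H_0,\dots,H_j$ held at most $k^j$ entries. So at least $k^{j+1}-k^j\ge k^{j+1}/2$ insertions occurred during the phase. The flush takes $O(k^{j+1})$ time. The pulls that began the phases it abandons took $O(t\sum_{i\le j}k^i)=O(k^{j+1})$ time. We charge both amounts to those insertions. Each insertion is charged $O(1)$ per level, so the total is $O(tI)$.

It remains to account for the completed phases. For each one, let its batch be the set of live entries moved by the pull that began it, ignoring empty sets. These pulls cost $O(t\sum_S|S|)$. Make one list for each level $j<L$, in chronological order.

When the phase of a batch $S$ of level $j$ ends, $H_0,\dots,H_j$ are empty. The entries of $S$ can have left these heaps only by being discarded, so they have all been removed. Every remaining entry exceeds $\lambda_j$. Hence the call of \FindMin{} in progress, unless it is the last, returns a key at least as large as every key in $S$. Later calls do too, because the returned keys are nondecreasing.
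\end{proof}

\section{Our Algorithm for Grids}\label{sec:grid}

A \emph{hierarchy} is a rooted tree whose leaves are the vertices of $G$, all at the same positive depth, and in which every node has $O(1)$ children. Its nodes are called \emph{blocks} and are identified with their sets of leaves. Leaves have height $0$. We assume that membership of a vertex in a block can be tested in constant time.

The \emph{level} $\ell(v)$ of a vertex is the least $i\ge1$ such that $N[v]$ lies in one block of height $i$. An event has the level of its vertex. A vertex $v$ is \emph{inner} to a block $A$ if $v\in A$ and $A$ has height at least $\ell(v)$.

\begin{theorem}\label{thm:hier}
Given a hierarchy with $b$ blocks, a local event system can be simulated deterministically in time $O\bigl(b+\sum_e2^{\ell(e)}\bigr)$, where $e$ ranges over the events of the run.
\end{theorem}

The algorithm works with immutable records called \emph{versions}. A version of a leaf is a state of its vertex, and its key is the alarm. A version $X$ of any other block stores a version $X[C]$ of each child $C$, and $\key(X)$ is the least of their keys. It may also store a \emph{predecessor} $\prev(X)$, which is an older version of the same block. A version is \emph{ready} if its key is finite and names a vertex inner to its block.

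We first build versions of all blocks from the initial state, without predecessors. The \emph{main loop} replaces the version $X$ of the root by $\Step(X)$ while $\key(X)<\infty$. We then output the states at the leaves of $X$. The function \Step, shown in Figure~\ref{fig:step}, is called only on ready versions. The \emph{height} of a call is the height of its block.

\begin{figure}[htbp]
\begin{algorithmic}[1]
\Require A ready version $X$ of a block $A$.
\Ensure A new version of $A$.
\State Let $\tau=\key(X)$, let $v$ be the vertex it names, and let $C$ be the child of $A$ containing $v$.
\If{$v$ is inner to $C$} \Comment{a \emph{delegating} call}
  \State $Y\gets\Step(X[C])$
  \If{$Y$ is ready} $Y\gets\Step(Y)$ \EndIf
  \State \Return a copy of $X$ with $Y$ in place of $X[C]$ and with predecessor $X$.
\EndIf
\State $Z_A\gets X$ \Comment{a \emph{firing} call}
\ForAll{blocks $B$ below $A$ that meet $N[v]$, from top to bottom}
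  \State $Z_B\gets Z_{B'}[B]$, where $B'$ is the parent of $B$.
  \State Twice: if $\prev(Z_B)$ exists and has key greater than $\tau$, set $Z_B\gets\prev(Z_B)$. \label{ln:rewind}
\EndFor
\State Fire $v$ on the states $Z_u$, $u\in N[v]$. The results are the new versions of these leaves.
\ForAll{other blocks $B$ below $A$ that meet $N[v]$, from bottom to top, and then $B=A$}
  \State Make a new version of $B$ without predecessor. It stores the new versions of the
  \Statex \hspace{\algorithmicindent}children that meet $N[v]$, and $Z_B[C']$ for every other child $C'$.
\EndFor
\State \Return the new version of $A$, with predecessor $X$.
\end{algorithmic}
\caption{The Function \Step}\label{fig:step}
\end{figure}

Let $b_i$ be the number of blocks of height $i$, and $m_i$ the number of events of level at least $i$. The next two lemmas are proved in Section~\ref{sec:replay}.

\begin{lemma}\label{lem:step}
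A call $\Step(X)$ of height $i$ returns a version with key greater than $\key(X)$. A firing call takes $O(i)$ time, and a delegating call takes $O(1)$ time apart from its recursive calls. The whole call takes $O(2^i)$ time.
\end{lemma}

\begin{lemma}\label{lem:replay}
The algorithm outputs the final state of the run. Some of its calls can be marked as \emph{confirmed} so that the following hold.
\begin{enumerate}
\item[(a)] The confirmed firing calls correspond one-to-one to the events, and the height of such a call is the level of its event.
\item[(b)] The number $c_i$ of confirmed calls of height $i\geq1$ satisfies $c_i\le c_{i-1}/2+b_{i-1}+(\Delta+2)m_i$, where $c_0=0$.
\item[(c)] The unconfirmed calls take $O\bigl(\sum_e2^{\ell(e)}\bigr)$ time in total.
\end{enumerate}
\end{lemma}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Summing Lemma~\ref{lem:replay}(b) over all $i$ gives
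\[
\sum_ic_i\le2b+2(\Delta+2)\sum_im_i=O\Bigl(b+\sum_e\ell(e)\Bigr).
\]
This bounds the work in confirmed delegating calls. By (a) and Lemma~\ref{lem:step}, the confirmed firing calls take $O(\sum_e\ell(e))$ time. Part (c) bounds the other calls. Initialization and output take $O(b)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $V=\prod_{j=1}^d\{0,\dots,n_j-1\}$, with $n_1$ the longest side, and let $g$ be the least positive integer with $4^g\ge n_1$. Fix a shift $z\in\{0,\dots,4^g-1\}^d$. For $0\le i\le g+1$, let the blocks of height $i$ be the classes of vertices with equal $\lfloor(v+z)/4^i\rfloor$, taken coordinatewise.

There is a single block of height $g+1$, and every block has at most $4^d$ children. We have $b_i\le(n/n_1)(n_1/4^i+2)$, so $b=O(n)$. The blocks are boxes, so the hierarchy can be built in $O(n)$ time and membership can be tested in constant time.

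For $1\le i\le g$, we have $\ell(v)>i$ only if, in some coordinate, $v$ is among the $2c$ positions nearest to a boundary between blocks of height $i$. For uniformly random $z$ this has probability at most $2cd/4^i$. Hence
\[
\mathbb E\bigl[2^{\ell(v)}\bigr]=2+\sum_{i\ge1}2^i\Pr[\ell(v)>i]=O(1).
\]
The run does not depend on $z$, so Theorem~\ref{thm:hier} gives expected time $O(n+m)$.

For the deterministic bound take $z=0$. At most $n_j/4^i$ boundaries of height $i$ cross axis $j$, so at most $2cdn/4^i$ vertices have level greater than $i$. Thus $\sum_v2^{\ell(v)}=O(n)$. If each vertex fires $O(1)$ times, Theorem~\ref{thm:hier} gives time $O(n)$. Appendix~\ref{app:planar} constructs a hierarchy with the same bounds for planar graphs.
\end{proof}

Corollary~\ref{cor:fmm} follows from Theorem~\ref{thm:grid} and Section~\ref{sec:fmm}.

\begin{remark}
The proof uses nothing about~\eqref{eq:eik} beyond the fact that recomputed values never fall below the value just accepted. Any marching scheme with a bounded stencil and this property, monotone or not, is reproduced exactly in $O(n)$ time, with ties broken as in Section~\ref{sec:model}. Periodic boundaries are also covered, since interleaving the two halves of each axis turns a torus into a grid with $c$ doubled.
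\end{remark}

\subsection{Replaying the Run}\label{sec:replay}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
A firing call visits at most $\Delta+1$ blocks of each height, at constant cost each. A delegating call makes at most two calls of height $i-1$. The time bounds follow.

We prove by induction on the height that the key increases. Only \Step{} creates predecessors, so we may assume that every version of smaller height has a larger key than its predecessor. In a delegating call the key of $C$ increases. The other children do not contain $v$, so their keys already exceed $\tau$.

In a firing call, every $Z_B$ has key at least $\tau$, because Line~\ref{ln:rewind} moves only to keys above $\tau$. The blocks containing $v$ have key exactly $\tau$ and are left alone by that line. So the state read for $v$ has alarm $\tau$, the smallest in $N[v]$, and $v$ may fire. All alarms written exceed $\tau$. The children that are kept have keys at least $\tau$ and do not contain $v$, so their keys exceed $\tau$ as well.
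\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replay}]
We follow the true run one event at a time, and keep for each block a list of one to three versions. The first is its \emph{anchor}. Each further one was returned by an actual call of \Step{} on the version before it. Such a version and its call are \emph{pending}. Between events we maintain three invariants.
\begin{enumerate}
\item[(I1)] The list of a leaf is the current state of its vertex in the run. The list of the root is the current version of the main loop.
\item[(I2)] For every child $C$ of a block $A$, the anchor of $A$ stores the last version in the list of $C$.
\item[(I3)] If an anchor has a predecessor, the key of the predecessor is at most the time of the latest event.
\end{enumerate}
Initially each list consists of the initial version.

\emph{Confirming the next event.} Let it be at $v$ with time $\tau$. By (I1), (I2), Lemma~\ref{lem:step} and induction on the height, every listed version has key at least $\tau$. The key exceeds $\tau$ if the block does not contain $v$.

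Walk up from the leaf $v$ to the first block $A$ with a pending version. By (I2), all anchors on the way, including that of $A$, have key $\tau$. If there is no such block, let $A$ be the root. Its key is then $\tau$, so the main loop makes another call, and we declare that call pending.

\emph{Confirm} the first pending call of $A$: drop the anchor, so that the result of the call becomes the anchor. This does not change the last version in the list of $A$. If the call is delegating, it made one or two calls on the child $C\ni v$, starting from the only listed version of $C$. Declare these pending, which restores (I2) for $A$, and repeat with $C$ in place of $A$. Eventually we confirm a firing call, on the block $A\ni v$ of height $\ell(v)$.

Consider the blocks $B$ that this call visits below $A$, from top to bottom. We claim that $Z_B$ ends as the anchor of $B$. By induction and (I2), it starts as the last version in the list of $B$. If $B$ has pending versions, then $v\notin B$, so their predecessors have keys above $\tau$. There are at most two of them, and Line~\ref{ln:rewind} steps back over each. By (I3) it does not step back from the anchor. This proves the claim.

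By (I1), the call therefore reads the current states of $N[v]$ and performs the event correctly. Replace the list of each visited block $B$ below $A$ by its new version alone. The pending calls dropped in this way are \emph{discarded}. The invariants hold again.

After the last event, all leaves have key $\infty$. By induction on the height, all anchors have key $\infty$ and nothing is pending. So the main loop stops and outputs the final state. Part (a) holds by construction.

\emph{Part (c).} All calls of the main loop are confirmed. Consider an unconfirmed call that is not nested in another one. It was made by a confirmed delegating call, so it became pending, and so it was eventually discarded. An event of level $\ell$ discards at most $2(\Delta+1)$ calls of each height $i<\ell$. By Lemma~\ref{lem:step}, these take $O(2^\ell)$ time, including the calls nested in them.

\emph{Part (b).} At most $m_i$ confirmed calls of height $i$ are firing calls. At most $c_{i-1}/2$ are delegating calls with two confirmed recursive calls.

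Take any other confirmed delegating call of height $i$, and let $C$ be the child it delegates to. Either one of its recursive calls is later discarded, or it made only one call and the result was not ready. A new delegation to $C$ is confirmed only when the list of $C$ consists of one ready version. In both cases, this cannot happen until an event of level at least $i$ has touched $C$. Charge the call to the pair formed by $C$ and the first such event, or to $C$ alone if there is none. Nothing is charged twice, and an event touches at most $\Delta+1$ blocks of height $i-1$. So there are at most $b_{i-1}+(\Delta+1)m_i$ such calls.
\end{proof}

\section{Discussion}

We have shown that no local event system on a bounded-degree graph needs logarithmic time per event, and that on grids constant time per event suffices. The latter bound is optimal and gives exact fast marching in linear time. The results are asymptotic, and the grid algorithm as described uses space proportional to its running time.

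Several questions remain. Is $\log n/\log\log n$ per event the right bound on expanders? We have no matching lower bound. Can the $O(n+m)$ bound on grids be made deterministic when vertices fire many times? Do similar bounds hold when events may change the graph, as in mesh simplification or kinetic triangulations?

\begin{thebibliography}{DMSY26}

\bibitem[Aro98]{Aro98}
S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

\bibitem[AW59]{AW59}
B.~J. Alder and T.~E. Wainwright. Studies in molecular dynamics. I. General method. \emph{J. Chem. Phys.}, 31(2):459--466, 1959.

\bibitem[Bro88]{B88}
R.~Brown. Calendar queues: a fast $O(1)$ priority queue implementation for the simulation event set problem. \emph{Commun. ACM}, 31(10):1220--1227, 1988.

\bibitem[CV12]{CV12}
A.~Chacon and A.~Vladimirsky. Fast two-scale methods for Eikonal equations. \emph{SIAM J. Sci. Comput.}, 34(2):A547--A578, 2012.

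\bibitem[DLWX18]{DLWX18}
R.~Duan, K.~Lyu, H.~Wu, and Y.~Xie. Single-source bottleneck path algorithm faster than sorting for sparse graphs. arXiv preprint, August 2018.

\bibitem[DMM$^+$25]{DMM25}
R.~Duan, J.~Mao, X.~Mao, X.~Shu, and L.~Yin. Breaking the sorting barrier for directed single-source shortest paths. In \emph{Proc. STOC}, 2025.

\bibitem[DMSY26]{DMSY26}
R.~Duan, X.~Mao, X.~Shu, and L.~Yin. A faster directed single-source shortest path algorithm. arXiv:2602.07868, 2026.

\bibitem[DSST89]{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1):86--124, 1989.

\bibitem[Goo95]{Goo95}
M.~T. Goodrich. Planar separators and parallel polygon triangulation. \emph{J. Comput. Syst. Sci.}, 51(3):374--389, 1995.

\bibitem[GZ26]{GZ26}
V.~Grishin and A.~L. Zabokritskiy. Improved bounds for directed SSSP in sparse and intermediate-density graphs. arXiv:2611.26453, 2026.

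\bibitem[HKRS97]{HKRS97}
M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian. Faster shortest-path algorithms for planar graphs. \emph{J. Comput. Syst. Sci.}, 55(1):3--23, 1997.

\bibitem[Jef85]{Jef85}
D.~R. Jefferson. Virtual time. \emph{ACM Trans. Program. Lang. Syst.}, 7(3):404--425, 1985.

\bibitem[Pau07]{Pau07}
G.~Paul. A complexity $O(1)$ priority queue for event driven molecular dynamics simulations. \emph{J. Comput. Phys.}, 221(2):615--625, 2007.

\bibitem[Rap80]{Rap80}
D.~C. Rapaport. The event scheduling problem in molecular dynamic simulation. \emph{J. Comput. Phys.}, 34(2):184--201, 1980.

\bibitem[RS09]{RS09}
C.~Rasch and T.~Satzger. Remarks on the $O(N)$ implementation of the fast marching method. \emph{IMA J. Numer. Anal.}, 29(3):806--813, 2009.

\bibitem[Set96]{Set96}
J.~A. Sethian. A fast marching level set method for monotonically advancing fronts. \emph{Proc. Natl. Acad. Sci. USA}, 93(4):1591--1595, 1996.

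\bibitem[SZ22]{SZ22}
B.~Sandlund and L.~Zhang. Selectable heaps and optimal lazy search trees. In \emph{Proc. SODA}, 2022. arXiv:2011.11772.

\bibitem[Tho07]{Tho07}
M.~Thorup. Equivalence between priority queues and sorting. \emph{J. ACM}, 54(6), 2007.

\bibitem[Tsi95]{Tsi95}
J.~N. Tsitsiklis. Efficient algorithms for globally optimal trajectories. \emph{IEEE Trans. Automat. Control}, 40(9):1528--1538, 1995.

\bibitem[YBS06]{YBS06}
L.~Yatziv, A.~Bartesaghi, and G.~Sapiro. $O(N)$ implementation of the fast marching algorithm. \emph{J. Comput. Phys.}, 212(2):393--399, 2006.

\bibitem[Zha05]{Zha05}
H.~Zhao. A fast sweeping method for Eikonal equations. \emph{Math. Comp.}, 74(250):603--627, 2005.

\end{thebibliography}

\appendix

\section{A Hierarchy for Planar Graphs}\label{app:planar}

Goodrich~\cite{Goo95} computes a \emph{separator decomposition} of a planar graph in $O(n)$ time. This is a binary tree whose nodes are vertex sets, with root $V$. A node with $p$ vertices has a separator of $O(\sqrt p)$ vertices. Its other vertices are divided between its two children, with no edge between the children. Each child has at most $\alpha p$ vertices, for a constant $\alpha<1$. A leaf has constant size, and we regard all of it as its separator.

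\begin{lemma}
For a planar graph of bounded degree, a hierarchy with $O(n)$ blocks and $\sum_v2^{\ell(v)}=O(n)$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
List the vertices recursively: the left child, then the separator, then the right child. Every node becomes an interval of the list. For each $i$, cut the list into consecutive blocks of length $q=16^i$, the last possibly shorter, and stop at the first $i\ge1$ that leaves one block. This gives a hierarchy with $O(n)$ blocks and constant-time membership tests.

We count the edges between different blocks of height $i$. For any edge, the lowest node containing both ends has one of them in its separator. If the edge joins different blocks, then that node straddles one of the at most $n/q$ cuts.

Fix a size $p=\alpha^jn$. The nodes with size in $(\alpha p,p]$ are pairwise disjoint. So there are $O(n/p)$ of them, and at most $n/q$ of them straddle a cut. Each accounts for $O(\sqrt p)$ edges, since the degree is bounded. The number of edges between blocks is therefore
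\[
\sum_{p\ge q}O\Bigl(\frac n{\sqrt p}\Bigr)+\sum_{p<q}O\Bigl(\frac{n\sqrt p}q\Bigr)=O\Bigl(\frac n{\sqrt q}\Bigr)=O\Bigl(\frac n{4^i}\Bigr),
\]
as both sums are geometric. For $i\ge1$, a vertex has level greater than $i$ only if it is an end of such an edge. Hence $\sum_v2^{\ell(v)}=2n+\sum_{i\ge1}2^i\cdot O(n/4^i)=O(n)$.
\end{proof}

\end{document}
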